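# Operator Norm Approximations of Strongly Singular Evolution Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly singular rank one perturbation, such as $-\Delta+g\delta(\mathbf x)$ in dimension $d\ge4$, generates an evolution in a Pontriagin space. Shvedov proved that this evolution is a generalized strong limit of the evolutions of explicit systems of higher order. In this paper the error of the approximation is estimated with the best possible exponent, and a necessary and sufficient condition for convergence in operator norm is found. For the $\delta$-potential, norm convergent approximations exist if and only if $d\equiv2\pmod 4$. Error estimates for parabolic and hyperbolic equations are also obtained.

**Keywords:** singular perturbations, Pontriagin space, Schrödinger equation, operator norm convergence, rate of convergence, Nevanlinna functions.

## 1. Introduction

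**1.** Singular perturbations of rank one are among the simplest models in which renormalization can be studied rigorously. Let $T$ be a positive definite self-adjoint operator in a Hilbert space $\mathcal H$, and let $\mathcal H^s$ be the scale of spaces with norms $\|\psi\|_s=\|T^{s/2}\psi\|$. Consider the formal expression
$$T+g\chi(\chi,\cdot),\qquad \chi\in\mathcal H^{-k-1}\setminus\mathcal H^{-k}.\tag{1.1}$$
The basic example is the $\delta$-potential in $L^2(\mathbb R^d)$, for which $T=-\Delta+\varkappa$, $\varkappa>0$, $\chi=\delta$ and $k=[d/2]$.

For $k=1$, expression (1.1) is defined by extension theory in $\mathcal H$ [1]. We assume throughout that $k\ge2$. In this strongly singular case Shondin [2] realized (1.1) as a self-adjoint operator $H$ in a Pontriagin space $\mathcal B$, depending on real parameters $g_1,\dots,g_k$. Put $U(t)=e^{-itH}$.

**2.** Shvedov [3] approximated the equation $i\dot\Phi=H\Phi$ by the systems
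$$i\dot\psi=T\psi+c\chi_n,\qquad \sum_{l=0}^{k-1}z_{l,n}\Big(i\frac d{dt}\Big)^lc=(\chi_n,\psi),\tag{1.2}$$
where $\chi_n\in\mathcal H$ and $z_{l,n}\in\mathbb R$. Put $z_{l,n}=0$ for $l\ge k$ and
$$g^{(n)}_s=z_{s-1,n}+(\chi_n,T^{-s}\chi_n),\qquad \varepsilon_n=\|\chi_n-\chi\|_{-k-1}+\sum_{s=1}^k|g_s^{(n)}-g_s|.$$
We call the sequence of systems *admissible* if $\varepsilon_n\to0$. Let $U_n(t)$ be the evolution operator of (1.2), and let $P_n$ be the identification operator recalled in section 2. The main theorem of [3] states that for an admissible sequence the error
$$\mathcal E_n(t)=U_n(t)P_n-P_nU(t)$$
tends to zero on each fixed vector.

Approximations of these models in varying Pontriagin spaces were studied further in [4,5]. To our knowledge, convergence of the evolution operators has been known only in the strong sense, without a rate. For perturbations realized in $\mathcal H$ there are results on norm resolvent convergence [6,7], and this notion has a general theory in varying Hilbert spaces [8,9]. It does not by itself imply norm convergence of the groups, since $e^{-itx}$ has no limit as $x\to\infty$.

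**3.** We prove that $\mathcal E_n(t)=O(\varepsilon_n^{s/3})$ uniformly on bounded sets of initial conditions of smoothness $s\le3$, where $s=2$ corresponds to $D(H)$. The exponent cannot be increased. For comparison, the usual Trotter–Kato argument [10] would turn a resolvent error $O(\varepsilon_n)$ into the exponent $s/4$.

The main result concerns the endpoint $s=0$. We determine exactly which admissible sequences satisfy $\|\mathcal E_n(t)\|\to0$, and which equations possess such sequences. The answer is given by the high-energy phase of one scalar function and depends on the parity of $k$.

**4.** The idea of splitting the generator into a Hilbert space self-adjoint operator and a bounded one is taken from [3, lemma 4.2]. We choose the splitting so that the self-adjoint part is an explicit rank one perturbation. The rates then follow from a Hilbert–Schmidt inequality [11], in the spirit of Araki and Yamagami [12]. The norm criterion rests on a weighted estimate of Helson–Szegő type [13], which is used as in Kato's theory of smooth perturbations [14].

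## 2. Formulation of results

### 2.1. The equation and its approximations

Inner products are linear in the second argument. Put $m=[k/2]$, $\eta=T^{-m}\chi$ and $\eta_n=T^{-m}\chi_n$. Then $\eta\in\mathcal H^{-2}\setminus\mathcal H$. For even $k$ put $g_{2m+1}=(\eta,T^{-1}\eta)$.

The space $\mathcal B=\mathbb C^m\oplus\mathbb C^m\oplus\mathcal H$ consists of triples $\Phi=(\gamma,\rho,\varphi)$. We use the norm of the Hilbert sum; the indefinite inner product will not be needed. A triple belongs to $D(H)$ if for some, necessarily unique, $c\in\mathbb C$
$$\varphi_0=\varphi+cT^{-1}\eta\in D(T),\qquad \rho_m=(\eta,\varphi_0)-g_{2m+1}c.\tag{2.1}$$
In this case $H\Phi=(\gamma^+,\rho^+,\varphi^+)$, where
$$\gamma^+_j=\gamma_{j+1},\qquad \rho_j^+=\rho_{j-1}+g_{m+j}c,\qquad \varphi^+=T\varphi_0,\tag{2.2}$$
with $\gamma_{m+1}=c$ and $\rho_0=\sum_{j=1}^mg_j\gamma_j$. For $g_1\neq0$, inverting (2.2) gives [3, (3.21)], so this is the operator of [2,3]. We also allow $g_1=0$.

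For $0\le s\le4$, let $\mathcal B^s$ be the complex interpolation space $[\mathcal B,D(H^2)]_{s/4}$. We shall see that $\mathcal B^2=D(H)$.

For an admissible sequence $\|\chi_n\|_{-k}\to\infty$, since $\chi\notin\mathcal H^{-k}$. Hence $z_{k-1,n}\to-\infty$. When $z_{k-1,n}\ne0$, we have $U_n(t)=e^{-itH_n}$ in $\mathcal B_n=\mathbb C^{k-1}\oplus\mathcal H$, where
$$H_n(c^0,\dots,c^{k-2},\psi)=(c^1,\dots,c^{k-1},T\psi+c^0\chi_n),\qquad\psi\in D(T),$$
and $c^{k-1}$ is found from $\sum_lz_{l,n}c^l=(\chi_n,\psi)$. Following [3, (3.8)], define $Q_n:\mathcal B_n\to\mathcal B$ by
$$\gamma_j=c^{j-1},\qquad\varphi=\psi+\sum_{l=0}^{m-1}c^lT^{-l-1}\chi_n,\qquad\rho_j=(T^{-j}\chi_n,\varphi)-\sum_{l=m}^{k-1-j}z_{l+j,n}c^l.\tag{2.3}$$
These relations are triangular, so $Q_n$ is injective. Its range is $\mathcal B$ for odd $k$ and the hyperplane $\rho_m=(\eta_n,\varphi)$ for even $k$. We give $\mathcal B_n$ the norm $\|Q_n\cdot\|$. For admissible sequences it is equivalent, uniformly in $n$, to the norm of [3] (see lemmas 3.14 and 3.16 there).

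The identification operator of [3] is $P_n=Q_n^{-1}$ for odd $k$ and
$$P_n(\gamma,\rho,\varphi)=Q_n^{-1}\Big(\gamma,\ \rho,\ \varphi+\frac{\rho_m-(\eta_n,\varphi)}{\|\eta_n\|^2}\,\eta_n\Big)$$
for even $k$. All results below refer to this identification.

### 2.2. Convergence of evolution operators

From now on $\tau>0$ is arbitrary and fixed, and $n$ is sufficiently large. Positive constants $C$ do not depend on $n$ or on $t\in[-\tau,\tau]$.

**Theorem 1.** *1. For every admissible sequence and $0\le s\le3$,*
$$\sup_{|t|\le\tau}\|\mathcal E_n(t)\|_{\mathcal B^s\to\mathcal B_n}\le C\varepsilon_n^{s/3}.\tag{2.4}$$

*2. For any $k\ge2$ and $g_1,\dots,g_k$ there are $T$, $\chi$ and an admissible sequence such that the left-hand side of (2.4) is at least $C^{-1}(\varepsilon_n/\log^2\varepsilon_n)^{s/3}$ for all $0\le s\le3$.*

*3. Consider any sequence of systems (1.2) with $\chi_n\ne0$ and $z_{k-1,n}\neq0$. If $Q_nU_n(t)P_n\to U(t)$ strongly, uniformly in $t\in[0,1]$, then the sequence is admissible.*

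Since $\mathcal B^3$ is dense in $\mathcal B$, part 1 contains the main theorem of [3].

Introduce the functions
$$M_n(\zeta)=g_k^{(n)}+\zeta(\chi_n,T^{-k}(T-\zeta)^{-1}\chi_n),\qquad M(\zeta)=g_k+\zeta(\chi,T^{-k}(T-\zeta)^{-1}\chi).$$
They map the upper half-plane into itself. Their arguments, as well as $\operatorname{arccot}$, are taken in $(0,\pi)$. A limit as $n,x\to+\infty$ is always a double limit.

**Theorem 2.** *For an admissible sequence the following are equivalent.*

*(a) $\|\mathcal E_n(t)\|\to0$ for every $t\ge0$.*

*(b) $\|\mathcal E_n(t)\|\to0$ uniformly on bounded intervals of $\mathbb R$.*

*(c) If $k$ is odd, $\arg M_n(x+i)\to\pi$ as $n,x\to+\infty$. If $k$ is even, there are numbers $a_n\to+\infty$ such that*
$$\|(T-a_n-i)^{-1}\eta_n\|/\|\eta_n\|\to1\tag{2.5}$$
*and $\arg M_n(x+i)-\operatorname{arccot}(a_n-x)\to0$ as $n,x\to+\infty$.*

We call such sequences *norm convergent*. Condition (2.5) appears because $P_n$ has a one-dimensional kernel for even $k$, and the evolution must almost preserve this kernel.

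**Theorem 3.** *A norm convergent admissible sequence exists if and only if*
$$\lim_{x\to+\infty}\arg M(x+i)=\begin{cases}\pi,&k\text{ odd},\\0,&k\text{ even}.\end{cases}\tag{2.6}$$
*For odd $k$ one can then take*
$$\chi_n=(1+T/n)^{-(k+1)/2}\chi,\qquad g_s^{(n)}=g_s\quad(1\le s\le k).\tag{2.7}$$
*For all $T,\chi,g_1,\dots,g_k$ there is an admissible sequence which is not norm convergent.*

**Corollary.** *For the $\delta$-potential in $\mathbb R^d$, $d\ge4$, a norm convergent admissible sequence exists if and only if $d\equiv2\pmod4$. In these dimensions the sequence (2.7) satisfies*
$$\frac{1}{C\log n}\le\sup_{|t|\le\tau}\|\mathcal E_n(t)\|\le\frac C{\log n}.$$

Finally, let $V(t)\Phi(0)+W(t)\dot\Phi(0)$ be the solution of $-\ddot\Phi=H\Phi$, and define $V_n,W_n$ in the same way from $H_n$. Put $\delta_n=0$ for odd $k$ and $\delta_n=\|\eta_n\|^{-1}$ for even $k$. For admissible sequences $\delta_n\to0$.

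**Theorem 4.** *For every admissible sequence, $0<t\le\tau$ and $0\le s\le 2$,*
$$\|e^{-tH_n}P_n-P_ne^{-tH}\|\le C(\varepsilon_nt^{-1/2}+\delta_n),$$
$$\|V_n(t)P_n-P_nV(t)\|_{\mathcal B^s\to\mathcal B_n}\le C\varepsilon_n^{s/2},\qquad\|W_n(t)P_n-P_nW(t)\|\le C(\varepsilon_n^{1/2}+\delta_n).$$

## 3. Reduction to self-adjoint operators and resolvent convergence

**1.** We first write $H_n$ in the coordinates (2.3). This step requires only $z_{k-1,n}\ne0$.

**Lemma 3.1.** *Let $\Phi_n\in D(H_n)$, $Q_n\Phi_n=(\gamma,\rho,\varphi)$ and $Q_nH_n\Phi_n=(\gamma^+,\rho^+,\varphi^+)$. Then (2.1) and (2.2) hold with $c=c^m$ and with $\eta_n,g_s^{(n)}$ in place of $\eta,g_s$.*

*Proof.* Formula (2.3) gives $\rho_m=(\eta_n,\varphi)-z_{2m,n}c^m$, which is (2.1). Replace $c^l$ by $c^{l+1}$ and $\psi$ by $T\psi+c^0\chi_n$ in (2.3). We get $\gamma_j^+=c^j$, $\varphi^+=T\varphi+c^m\eta_n$ and
$$\rho_j^+=(T^{1-j}\chi_n,\varphi)+c^m(\chi_n,T^{-m-j}\chi_n)-\sum_{l=m+1}^{k-j}z_{l+j-1,n}c^l=\rho_{j-1}+g^{(n)}_{m+j}c^m.$$
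Here $\rho_0$ is given by (2.3) with $j=0$. Since $(\chi_n,\psi)=\sum_l z_{l,n}c^l$, it equals $\sum_{l<m}g^{(n)}_{l+1}c^l$. ∎

**2.** Let the sequence be admissible. The index $n=\infty$ refers to the limit problem and is usually omitted. Note that $g_{2m+1}^{(n)}-g_{2m+1}=O(\varepsilon_n)$ for both parities of $k$.

Write $\mathcal B=\mathcal B'\oplus\mathcal B''$, where $\mathcal B''\subset\mathcal H$ is the spectral subspace of $T$ for an interval $(E,\infty)$. Primes on vectors denote the corresponding components. With $\mathbf e=(0,\dots,0,1)\in\mathbb C^m$, put
$$p_n=\big(\mathbf e,(g^{(n)}_{m+j})_{j=1}^m,\eta_n'\big),\qquad q_n=(0,-\mathbf e,\eta'_n),$$
$$v_n=T^{-1}\eta_n'',\qquad \hat g_n=g^{(n)}_{2m+1}-(\eta_n',T^{-1}\eta_n').$$
Let $B_n$ be the bounded operator in $\mathcal B'$ given by (2.2) with $c=0$ and parameters $g_s^{(n)}$. Relations (2.1), (2.2) become
$$\begin{gathered}\Phi''+cv_n\in D(T),\qquad(q_n,\Phi')+(\eta_n'',\Phi''+cv_n)=\hat g_nc,\\ \Phi^+=(B_n\Phi'+cp_n)\oplus T(\Phi''+cv_n).\end{gathered}\tag{3.1}$$
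Since $\eta\notin\mathcal H$, we can fix $E$ so large that
$$(q,p)=\|\eta'\|^2-g_{2m}>0,\qquad(q,Bp)=(\eta',T\eta')-g_{2m-1}>0.$$

For any two vectors with $(q,p)>0$, the operator
$$\mathcal G(p,q)=1-\frac{p(p,\cdot)}{\|p\|^2}+\frac{q(q,\cdot)}{(q,p)},$$
known from quasi-Newton methods, is positive definite and takes $p$ to $q$. Put
$$S_n=\mathcal G(p_n,q_n)^{1/2}\oplus1,\qquad\xi_n'=S_np_n=S_n^{-1}q_n,\qquad\xi_n=\xi'_n\oplus\eta_n'',$$
and let $\hat B_n=S_nB_nS_n^{-1}$ in $\mathcal B'$. Since $(\hat B^*\xi',\xi')=(q,Bp)>0$, we can define
$$\mathcal T=\mathcal G(\xi',\hat B^*\xi')\oplus T|_{\mathcal B''},\qquad N_n=(\hat B_n-\mathcal T|_{\mathcal B'})\oplus0,\qquad r(\zeta)=(\mathcal T-\zeta)^{-1}.$$
The operator $\mathcal T$ is positive definite and independent of $n$. By construction,
$$\|S_n-S\|+\|N_n-N\|+\|\xi_n'-\xi'\|\le C\varepsilon_n,\qquad N^*\xi'=0,\qquad\|\xi_n'\|^2=\|\eta'_n\|^2-g_{2m}^{(n)}.\tag{3.2}$$

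Let $A$ be the operator defined by (3.1) for $n=\infty$, with $\mathcal T$ in place of $B$ and $\xi'$ in place of both $p$ and $q$. Put $\Pi_\infty=1$. For finite $n$ we use the following notation.

- If $k$ is odd, $\Pi_n=1$ and $A_n=\mathcal T+z_{k-1,n}^{-1}\xi_n(\xi_n,\cdot)$.
- If $k$ is even, $e_n=\xi_n/\|\xi_n\|\in D(\mathcal T)$, $\Pi_n=1-e_n(e_n,\cdot)$, and $A_n=\Pi_n\mathcal T$ on $D(\mathcal T)\cap\Pi_n\mathcal B$.

The operator $J_n=S_nQ_n$ maps $\mathcal B_n$ onto $\Pi_n\mathcal B$, and $J_n^{\pm1}$ are uniformly bounded. Finally, put
$$F_n(\zeta)=\hat g_n+(\xi_n',r(\zeta)\xi_n')+\zeta(\eta_n'',T^{-1}(T-\zeta)^{-1}\eta_n'').$$
Then $\operatorname{Im}F_n(\zeta)=\operatorname{Im}\zeta\,\|r(\zeta)\xi_n\|^2$. For finite $n$ we have $F_n(\zeta)=z_{2m,n}+(\xi_n,r(\zeta)\xi_n)$, and for even $k$ also $F(\zeta)=(\xi,r(\zeta)\xi)$.

**Lemma 3.2.** *We have $J_nH_nJ_n^{-1}=A_n+\Pi_nN_n$ and $SHS^{-1}=A+N$. The operator $N$ maps $\mathcal B$ boundedly into $D(A)$. For $n\le\infty$, the operator $A_n$ is self-adjoint in $\Pi_n\mathcal B$, and*
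$$R_n(\zeta):=(A_n-\zeta)^{-1}\Pi_n=r(\zeta)-\frac{r(\zeta)\xi_n\,(r(\bar\zeta)\xi_n,\cdot)}{F_n(\zeta)}\tag{3.3}$$
*whenever $\zeta$ is in the resolvent set of $\mathcal T$ and $F_n(\zeta)\neq0$.*

*Proof.* The substitution $\Psi=S_n\Phi$ in (3.1) replaces both $p_n$ and $q_n$ by $\xi_n'$, and $B_n$ by $\mathcal T+N_n$. This proves the formula for $H$. For finite $n$ the resulting relations read
$$\Psi^+=(\mathcal T+N_n)\Psi+c\xi_n,\qquad(\xi_n,\Psi)=z_{2m,n}c.$$
For odd $k$ we eliminate $c$ by the second relation. For even $k$ we use $\Psi^+=\Pi_n\Psi^+$.

By (3.2), $N\Psi$ lies in $\mathcal B'$ and is orthogonal to $\xi'$. It therefore belongs to $D(A)$ with $c=0$, and $AN=\mathcal TN$ is bounded.

The equation $(\mathcal T-\zeta)\Psi+c\xi_n=\Psi_1$ gives $\Psi=r(\zeta)\Psi_1-c\,r(\zeta)\xi_n$. The boundary condition then becomes $F_n(\zeta)c=(r(\bar\zeta)\xi_n,\Psi_1)$. This proves (3.3). Self-adjointness follows from $R_n(\zeta)^*=R_n(\bar\zeta)$. ∎

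**3.** Put $\tilde M_n=F_n$ for odd $k$ and $\tilde M_n=\zeta F_n$ for even $k$. Like $M_n$, these functions map the upper half-plane into itself, increase on $(-\infty,0)$, and converge pointwise off $[0,\infty)$ as $n\to\infty$.

**Lemma 3.3.** *Outside a disc independent of $n\le\infty$, the difference $\tilde M_n-M_n$ is holomorphic and bounded by $C/|\zeta|$.*

*Proof.* The difference equals $(\xi_n',\mathcal T^jr(\zeta)\xi_n')-(\eta_n',T^j(T-\zeta)^{-1}\eta_n')$, with $j=0$ for odd $k$ and $j=1$ for even $k$. In the even case we used the last relation in (3.2). Only bounded parts of $\mathcal T$ and $T$ enter this expression. ∎

Since $\chi\notin\mathcal H^{-k}$, monotone convergence gives $M(x)\to-\infty$ as $x\to-\infty$. Fix $\lambda>1$ such that $M$ and $\tilde M$ are negative at $1-\lambda$. For large $n$,
$$M_n<0,\quad\tilde M_n<0\quad\text{on }(-\infty,1-\lambda].\tag{3.4}$$
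By (3.3), $A_n+\lambda\ge1$. Put $K_n=R_n(-\lambda)$.

Lemma 3.2 gives $SD(H^2)=D(A^2)$. Hence the norm of $\mathcal B^s$ is equivalent to $\|K^{-s/2}S\cdot\|$.

**Lemma 3.4.** *For $f\in C^1[1-\lambda,\infty)$ put $\Delta_n[f]=f(A_n)\Pi_n-f(A)$. Then*
$$\|\Delta_n[f]\|\le C\varepsilon_n\sup_x(x+\lambda)^{3/2}|f'(x)|\qquad\text{if }f(+\infty)=0,\tag{3.5}$$
$$\|\Delta_n[f]K^{s/2}\|\le C\varepsilon_n\sup_x\big(|f(x)|+(x+\lambda)^{(3-s)/2}|f'(x)|\big)\qquad\text{if }1\le s\le3.\tag{3.6}$$

*Proof.* Formula (3.3) gives a factorization $K_n=L_n^*L_n$. For odd $k$ take
$$L_n\Psi=\big(r(-\lambda)^{1/2}\Psi,\ |F_n(-\lambda)|^{-1/2}(r(-\lambda)\xi_n,\Psi)\big)\in\mathcal B\oplus\mathbb C.$$
For even $k$ take
$$L_n=\big(1-\|u_n\|^{-2}u_n(u_n,\cdot)\big)r(-\lambda)^{1/2},\qquad u_n=r(-\lambda)^{1/2}\xi_n.$$
In both cases $L_n-L$ has rank at most two and norm $O(\varepsilon_n)$.

We use the following inequality [11]: if $X,Y$ are bounded self-adjoint operators and $\phi$ is a Lipschitz function, then $\|\phi(X)-\phi(Y)\|_{HS}\le\operatorname{Lip}(\phi)\|X-Y\|_{HS}$ in the Hilbert–Schmidt norm. Apply it to the contractions $\mathcal L_n,\mathcal L$ and the even function $\phi$ on $[-1,1]$ given by
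$$\mathcal L_n=\begin{pmatrix}0&L_n^*\\L_n&0\end{pmatrix},\qquad\phi(y)=f(y^{-2}-\lambda),\quad\phi(0)=0.$$
The upper left entry of $\phi(\mathcal L_n)$ is $f(A_n)\Pi_n$, and $\operatorname{Lip}(\phi)=2\sup(x+\lambda)^{3/2}|f'|$. This proves (3.5).

With $f_s=(x+\lambda)^{-s/2}$ we have $\Delta_n[f]K^{s/2}=\Delta_n[ff_s]-f(A_n)\Pi_n\Delta_n[f_s]$. So (3.6) follows from (3.5). ∎

In particular,
$$\|(1-\Pi_n)K^{1/2}\|\le C\varepsilon_n,\qquad\|R_n(x+2i)-R(x+2i)\|\le C\varepsilon_n(1+|x|)^{3/2}.\tag{3.7}$$
The first inequality also shows that $\Pi_n\to1$ strongly.

## 4. Estimates for solutions of evolution equations

**1.** Let $\mathcal U_n(t)$ be one of $U_n(t)$, $e^{-tH_n}$, $V_n(t)$, $W_n(t)$, with $t\ge0$ in the second case. Put $Z_n=J_n\mathcal U_nJ_n^{-1}\Pi_n$ and $Z=S\,\mathcal US^{-1}$. By lemma 3.2 and Duhamel's formula,
$$Z_n(t)=f_t(A_n)\Pi_n-\int_0^th_{t-\sigma}(A_n)\Pi_nN_nZ_n(\sigma)\,d\sigma,\tag{4.1}$$
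where the pair $(f_t,h_t)$ is, respectively,
$$(e^{-itx},ie^{-itx}),\quad(e^{-tx},e^{-tx}),\quad\Big(\cos t\sqrt x,\frac{\sin t\sqrt x}{\sqrt x}\Big),\quad\Big(\frac{\sin t\sqrt x}{\sqrt x},\frac{\sin t\sqrt x}{\sqrt x}\Big).$$
Gronwall's lemma gives $\|Z_n(t)\|\le C$. Subtracting the equation for $n=\infty$, we find
$$\begin{aligned}Z_n(t)-Z(t)={}&\Delta_n[f_t]-\int_0^t\Delta_n[h_{t-\sigma}]NZ(\sigma)\,d\sigma\\&-\int_0^th_{t-\sigma}(A_n)\Pi_n\big\{(N_n-N)Z(\sigma)+N_n(Z_n(\sigma)-Z(\sigma))\big\}d\sigma.\end{aligned}\tag{4.2}$$

**Lemma 4.1.** *We have $J_n(\mathcal U_nP_n-P_n\mathcal U)S^{-1}=\Pi_n(Z_n-Z)+\mathcal R_n$, where $\|\mathcal R_n\|\le C(\varepsilon_n+\delta_n)$ and $\|\mathcal R_nK^{1/2}\|\le C\varepsilon_n$.*

*Proof.* Write $J_nP_nS_n^{-1}=\Pi_n+\Theta_n$. For odd $k$, $\Theta_n=0$. For even $k$,
$$\Theta_n=\big(\|\xi_n\|^{-2}\xi_n-\|\eta_n\|^{-2}S_n\eta_n\big)(\xi_n,\cdot).$$
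Both $S_n\eta_n-\xi_n$ and $\|\xi_n\|^2-\|\eta_n\|^2$ are bounded, so $\|\Theta_n\|\le C\delta_n$. Also $\Theta_n=\Theta_n(1-\Pi_n)$, so (3.7) gives $\|\Theta_nK^{1/2}\|\le C\varepsilon_n$.

By (3.2), $\mathcal R_n=Z_n\Theta_n-\Theta_nZ+O(\varepsilon_n)$. It remains to note that $\mathcal U(t)$ commutes with $H$ and is therefore bounded in $\mathcal B^1$, uniformly in $t$. ∎

*Proof of theorem 1, part 1.* Take $\mathcal U_n=U_n$ and apply (4.2) to $\Psi=K^{3/2}\Psi_0$, where $\|\Psi_0\|=1$. The first term is $O(\varepsilon_n)$ by (3.6) with $s=3$.

For the second term put $\Gamma(t)=\Delta_n[e^{-itx}(x+\lambda)^{-1}]$. Since $K^{-1}N$ is bounded, (3.6) with $s=2$ gives $\|\Gamma(t)N\|\le C\varepsilon_n$. We have $\Delta_n[h_t]=i\lambda\Gamma(t)-\dot\Gamma(t)$, with the derivative taken in the strong sense. The function $Z(\sigma)\Psi$ is continuously differentiable, with derivative bounded by $C$. Integration by parts shows that the second term is $O(\varepsilon_n)$.

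Now (3.2) and Gronwall's lemma give $\|(Z_n-Z)K^{3/2}\|\le C\varepsilon_n$. By lemma 4.1, (2.4) holds for $s=3$. It holds for $s=0$ by uniform boundedness, and for the other values by interpolation. ∎

*Proof of theorem 4.* In all three cases, (3.6) with $s=2$ gives $\|\Delta_n[h_t]N\|\le C\varepsilon_n$. Lemma 3.4 also gives
$$\|\Delta_n[e^{-tx}]\|\le C\varepsilon_nt^{-1/2},\qquad\|\Delta_n[\cos t\sqrt x]K\|\le C\varepsilon_n,\qquad\Big\|\Delta_n\Big[\frac{\sin t\sqrt x}{\sqrt x}\Big]\Big\|\le C\varepsilon_n^{1/2}.$$
For the last estimate, split the function by a smooth cutoff on $[\varepsilon_n^{-1},2\varepsilon_n^{-1}]$. The high-energy part is uniformly $O(\varepsilon_n^{1/2})$, and for the low-energy part the supremum in (3.5) is $O(\varepsilon_n^{-1/2})$. The theorem follows from (4.2), Gronwall's lemma and lemma 4.1, with interpolation in the case of $V_n$. ∎

**2.** We next show that the exponent is optimal and that admissibility is necessary.

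*Proof of theorem 1, part 2.* Let $\mathcal H=\ell^2$, $T=\operatorname{diag}(2^j)_{j\ge1}$ and $\chi=(2^{jk/2})_{j\ge1}$. To obtain $\chi_n$, multiply the $n$-th coordinate of $\chi$ by $(1+n^22^{-n})^{1/2}$ and set the coordinates with $j>3n$ equal to zero. Choose $g^{(n)}_s=g_s$ for $s\le k$. Then $\varepsilon_n\asymp n^22^{-3n/2}$ and
$$M(x)=g_k+\sum_{j\ge1}\frac x{2^j-x}.$$
For $x=2^n(1-1/y)$ with $n/2\le y\le2n$, this formula and lemma 3.3 give
$$\tilde M(x)=y-n+O(1),\qquad\frac{d\tilde M}{dx}=O(n^22^{-n}),$$
$$\tilde M_n(x)-\tilde M(x)=n^22^{-n}(y-1)+O(2^{-n}).$$
Thus $\tilde M$ has a zero $x_n$ with $y=n+O(1)$. By (3.3), it is an eigenvalue of $A$. For $|x-x_n|\le\sqrt n$ we have $\tilde M(x)=O(n^{5/2}2^{-n})$, whereas $\tilde M_n(x)-\tilde M(x)\sim n^32^{-n}$. Hence this interval lies in the resolvent set of $A_n$.

Let $A\Psi_n=x_n\Psi_n$ and $\|\Psi_n\|=1$. By (3.7), $\|(1-\Pi_n)\Psi_n\|\le C\varepsilon_n2^{n/2}\to0$. Therefore, for fixed $\tau_0\in(0,\tau]$,
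$$\frac1{\tau_0}\int_0^{\tau_0}e^{itx_n}\big(e^{-itA_n}\Pi_n-\Pi_ne^{-itA}\big)\Psi_n\,dt=-\Psi_n+o(1).$$
By (4.1), $\|Z_n(t)-e^{-itA_n}\Pi_n\|\le C|t|$ for $n\le\infty$. Choosing $\tau_0$ small and using lemma 4.1, we obtain
$$\sup_{|t|\le\tau}\|\mathcal E_n(t)S^{-1}\Psi_n\|\ge C^{-1}.$$
Finally, $\|S^{-1}\Psi_n\|_{\mathcal B^s}\asymp2^{ns/2}\asymp(\varepsilon_n/\log^2\varepsilon_n)^{-s/3}$. ∎

*Proof of theorem 1, part 3.* The vectors $\Phi=\int_0^tU(\sigma)\Phi_0\,d\sigma$, $0<t\le1$, span a core of $H$. For $\Phi_n=\int_0^tU_n(\sigma)P_n\Phi_0\,d\sigma$ we have $H_n\Phi_n=i(U_n(t)-1)P_n\Phi_0$. The hypothesis therefore gives $Q_n\Phi_n\to\Phi$ and $Q_nH_n\Phi_n\to H\Phi$. So all coordinates in lemma 3.1 converge, including $c=\gamma_m^+$.

The map $\Phi\mapsto(\gamma,c)$ is continuous in the graph norm and takes $D(H)$ onto $\mathbb C^{m+1}$. Hence it also takes the core onto $\mathbb C^{m+1}$.

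Choose a vector of the core with $c\neq0$. The relation $cT^{-1}\eta_n=T^{-1}\varphi^+-\varphi$ for its approximations gives $T^{-1}\eta_n\to T^{-1}\eta$. Then (2.1), and (2.2) with $j\ge2$, give $g_s^{(n)}\to g_s$ for $m+2\le s\le2m+1$. For $s\le m+1$, apply $\rho_1^+=\sum_{s=1}^{m+1}g_s^{(n)}\gamma_s$ to $m+1$ vectors with linearly independent $(\gamma,c)$. This proves the assertion for odd $k$.

For even $k$, convergence of $g_{2m+1}^{(n)}$ means that $\|T^{-1/2}\eta_n\|\to\|T^{-1/2}\eta\|$. Together with $T^{-1}\eta_n\to T^{-1}\eta$, this gives $T^{-1/2}\eta_n\to T^{-1/2}\eta$ weakly, and hence in norm. ∎

## 5. Convergence in operator norm

**1.** Write $\zeta=x+iy$. We use the following classical facts about functions in a half-plane, continuous up to its boundary line. A bounded harmonic function equals the Poisson integral of its boundary values, and a nonnegative one is at least that integral. We also use the Schwarz–Pick lemma: if a holomorphic function $f$ has positive real or imaginary part, then $\log|f|$ is 1-Lipschitz in the hyperbolic metric.

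**Lemma 5.1.** *Let $w$ be holomorphic for $y>0$, with values in $\mathbb C\setminus(-\infty,0]$. Suppose that $|\arg w(x+i)|\le\pi/8$ for $|x|\ge\Lambda_0>0$. Then, with $C$ depending only on $\Lambda_0$,*
$$|w(x+2i)|\ge C^{-1}|w(x_0+2i)|\,(1+|x-x_0|)^{-1/2}.\tag{5.1}$$
*If $u\in\mathcal B$, $b>0$ and $\|r(x+2i)u\|^2\le b|w(x+2i)|$ for all $x$, then*
$$\int_{\mathbb R}\frac{|(u,r(x+2i)\Psi)|^2}{|w(x+2i)|}\,dx\le Cb\|\Psi\|^2,\qquad\Psi\in\mathcal B.\tag{5.2}$$

*Proof.* For $y>1$ put
$$w_1(\zeta)=w(\zeta)\exp\Big(-\frac1\pi\int_{-\Lambda_0}^{\Lambda_0}\frac{\arg w(\sigma+i)}{\sigma+i-\zeta}\,d\sigma\Big).$$
Poisson's formula gives $|\arg w_1|<\pi/8$. For $y\ge2$ we have $\big|\log|w_1/w|\big|\le2\Lambda_0$. In the half-plane $y>1$, the hyperbolic distance between $x+2i$ and $x_0+2i$ is at most $\log(2+|x-x_0|^2)$. The Schwarz–Pick lemma for $w_1^4$ gives (5.1).

Put $\Xi=5ibe^{2\Lambda_0}w_1$. The hypothesis gives $\operatorname{Im}\Xi\ge2\operatorname{Im}(u,ru)$ on the line $y=2$. By Poisson's formula, this holds for all $y\ge2$. Put
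$$h=(u,r\Psi),\qquad\phi=(\Psi,r\Psi)-(\Psi,ru)\,h/\Xi.$$
Using $r(\zeta)-r(\bar\zeta)=2iy\,r(\bar\zeta)r(\zeta)$, we obtain for $y\ge2$
$$\operatorname{Im}\phi=y\Big\|r\Big(\Psi-\frac h\Xi u\Big)\Big\|^2+\big(\operatorname{Im}\Xi-\operatorname{Im}(u,ru)\big)\frac{|h|^2}{|\Xi|^2}\ge\frac{|h|^2}{3|\Xi|}.$$
Since $y\|ru\|^2\le|\Xi|$, we also have $|\phi|\le2\|\Psi\|^2/y$. Compare $\operatorname{Im}\phi(iy)$ with the Poisson integral over $\mathbb R+2i$ and let $y\to\infty$. This gives $\int\operatorname{Im}\phi(x+2i)\,dx\le2\pi\|\Psi\|^2$, and (5.2) follows. ∎

Let $\mathcal M_n$ be either $M_n$ or $\tilde M_n$. For even $k$, let a sequence $a_n\to+\infty$ be given. Put
$$w_n=-\mathcal M_n\quad(k\text{ odd}),\qquad w_n=(\zeta^{-1}-a_n^{-1})\mathcal M_n\quad(k\text{ even}).$$
On the line $y=1$ we have $\arg(\zeta^{-1}-a_n^{-1})=-\operatorname{arccot}(a_n-x)-\arg\zeta$. Hence the phase condition in (c), written for $\mathcal M_n$, means that
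$$\arg w_n(x+i)\to0\quad\text{as }n,x\to+\infty.\tag{5.3}$$

**Lemma 5.2.** *Condition (5.3) holds for $M_n$ if and only if it holds for $\tilde M_n$. In that case $\arg w_n(x+iy)\to0$ as $n,|x|\to\infty$ for $y=1,2$.*

*Proof.* Assume (5.3) for one choice of $\mathcal M_n$. The harmonic function $\arg w_n$ takes values in $(-\pi,\pi)$ and, by (3.4), vanishes on $(-\infty,-\lambda)$. By Poisson's formula, $\arg w_n(x+i)=O(1/|x|)$ as $x\to-\infty$, uniformly in $n$. This proves the last assertion for $y=1$, and Poisson's formula extends it to $y=2$.

Lemma 5.1 now applies with $\Lambda_0$ independent of $n$. Since $w_n(2i)$ has a nonzero limit, the Schwarz–Pick lemma and (5.1) give
$$2|\mathcal M_n(x+i)|\ge|\mathcal M_n(x+2i)|\ge|w_n(x+2i)|\ge C^{-1}(1+|x|)^{-1/2}.\tag{5.4}$$
By lemma 3.3, the arguments of $M_n(x+i)$ and $\tilde M_n(x+i)$ differ by $O(|x|^{-1/2})$. ∎

**2.** We now remove the bounded operators $N_n$. Put $Y_n(t)=e^{-itA_n}\Pi_n-\Pi_ne^{-itA}$.

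**Lemma 5.3.** *Statement (a) of theorem 2 implies that $\|Y_n(t)\|\to0$ for every $t\ge0$. Each of the numbers $\sup_{|t|\le\tau}\|\mathcal E_n(t)\|$ and $\sup_{|t|\le\tau}\|Y_n(t)\|$ is at most $C$ times the sum of the other one and $\varepsilon_n+\delta_n$. Moreover,*
$$\sup_x\|(R_n-\Pi_nR)(x+i)\|\le\int_0^\infty e^{-t}\|Y_n(t)\|\,dt,\tag{5.5}$$
$$\sup_{|t|\le\tau}\|Y_n(t)\|^2\le C\sup_{\|\Psi\|=1}\int_{\mathbb R}\|(R_n-\Pi_nR)(x+2i)\Psi\|^2dx.\tag{5.6}$$

*Proof.* Take $\mathcal U_n=U_n$ and put $X_n=Z_n-\Pi_nZ$. By (4.1),
$$X_n(t)-Y_n(t)=-i\int_0^t\Big\{e^{-i(t-\sigma)A_n}\Pi_n\big[N_nX_n(\sigma)+(N_n\Pi_n-N)Z(\sigma)\big]+Y_n(t-\sigma)NZ(\sigma)\Big\}d\sigma.$$
Since $N$ vanishes on $\mathcal B''$, we have $\|N_n\Pi_n-N\|\le C(\varepsilon_n+\delta_n)$. The norms of $X_n$ and $Y_n$ are uniformly bounded and lower semicontinuous in $t$. The first two assertions follow from lemma 4.1, Gronwall's lemma and dominated convergence.

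For $y>0$ we have $(R_n-\Pi_nR)(\zeta)=i\int_0^\infty e^{it\zeta}Y_n(t)\,dt$, which gives (5.5). By Plancherel's theorem, the integral in (5.6) equals $2\pi\int_0^\infty e^{-4t}\|Y_n(t)\Psi\|^2dt$. Furthermore,
$$Y_n(t+\sigma)=e^{-i\sigma A_n}Y_n(t)+Y_n(\sigma)e^{-itA}.\tag{5.7}$$
Hence $\|Y_n(-t)\|=\|Y_n(t)\|$ and
$$\|Y_n(t)\Psi\|\le\int_0^1\big(\|Y_n(t+\sigma)\Psi\|+\|Y_n(\sigma)e^{-itA}\Psi\|\big)d\sigma.$$
The Cauchy–Schwarz inequality now gives (5.6). ∎

**3.** For $n\le\infty$ put $D_n=\Pi_nr-R_n$. Since $R_n=\Pi_nR_n$, formula (3.3) gives
$$D_n(\zeta)=\frac{\Pi_nr(\zeta)\xi_n\,(r(\bar\zeta)\xi_n,\cdot)}{F_n(\zeta)},\qquad R_n-\Pi_nR=\Pi_nD_\infty-D_n.\tag{5.8}$$

For even $k$, let $\mu_n$ be the spectral measure of $\mathcal T-a_n$ at $e_n$. Condition (2.5) is equivalent to $\|r(a_n+i)e_n\|\to1$, because $\xi_n''=\eta_n''$, the components $\xi_n',\eta_n'$ are bounded, and $\|\eta_n\|\to\infty$. Thus (2.5) says that $\mu_n$ converges weakly to the unit mass at zero. It implies
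$$(e_n,r(\zeta)e_n)-(a_n-\zeta)^{-1}\to0\quad\text{uniformly for }y\ge1.\tag{5.9}$$

*Proof of theorem 2.* The implication (b) ⇒ (a) is clear.

*(a) ⇒ (c).* By lemma 5.3, the left-hand side of (5.5) tends to zero.

Fix a finite $n$ and let $x\to+\infty$. The resolvent of a self-adjoint operator at $x\pm i$ tends strongly to zero. Since $1-\Pi_n$ has rank at most one, $\|(1-\Pi_n)D_\infty(x+i)\|\to0$. Also $\|D_n(x+i)\|\to0$. For odd $k$ this follows from (5.8) and $F_n(x+i)\to z_{k-1,n}<0$. For even $k$ it follows from the identity $D_n=-R_n\mathcal Te_n\,(e_n,r\,\cdot)$.

Combining these facts with the second relation in (5.8), we obtain
$$\|D_\infty(x+i)\|\to0\quad(x\to+\infty),\qquad\|D_n(x+i)\|\to0\quad(n,x\to+\infty).\tag{5.10}$$

Let $k$ be odd. Then $\|D_n(x+i)\|=\sin\arg F_n(x+i)$. For fixed $n$, the argument is continuous in $x$ and tends to $\pi$. So (5.10) forces it to tend to $\pi$ in the double limit. Lemma 5.2 gives (c).

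Let $k$ be even. Since $\|\Pi_ne^{-itA}e_n\|=\|Y_n(t)e_n\|\to0$, we have $|(e_n,e^{-itA}e_n)|\to1$. If $\nu_n$ is the spectral measure of $A$ at $e_n$, then
$$\int\|R(x+i)e_n\|^2d\nu_n(x)=\int_0^\infty e^{-t}|(e_n,e^{-itA}e_n)|^2dt\to1.$$
Hence $\|R(a_n+i)e_n\|\to1$ for some $a_n\ge1-\lambda$. By (3.7), $Ke_n\to0$, so $a_n\to+\infty$. Now (5.10) gives $\|r(a_n+i)e_n\|\to1$, that is, (2.5).

Put $\beta_n(x)=\operatorname{arccot}(a_n-x)$. By (5.8) and (5.9), uniformly in $x$,
$$\begin{aligned}\|D_n(x+i)\|^2&=\sin^2\arg F_n(x+i)-\|r(x+i)e_n\|^2\\&=\sin^2\arg F_n(x+i)-\sin^2\beta_n(x)+o(1).\end{aligned}$$
For each fixed $\Lambda$, (5.9) gives $\arg F_n(x+i)-\beta_n(x)\to0$ uniformly for $|x-a_n|\le\Lambda$. If $\Lambda$ and $n$ are large, (5.10) shows that both sines are small on $[\Lambda,a_n-\Lambda]$ and on $[a_n+\Lambda,\infty)$. By continuity from the points $a_n\pm\Lambda$, both angles stay near $0$ on the first interval and near $\pi$ on the second. This is (5.3) for $\tilde M_n$, and lemma 5.2 gives (c).

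*(c) ⇒ (b).* Take $\mathcal M_n=\tilde M_n$. By lemma 5.2, lemma 5.1 applies to $w_n$ with $\Lambda_0$ independent of $n$. We claim that
$$\sup_{\|\Psi\|=1}\int_{|x|>\Lambda}\|D_n(x+2i)\Psi\|^2dx\to0\quad\text{as }n,\Lambda\to\infty.\tag{5.11}$$
This suffices. Indeed, $D_n\to D_\infty$ strongly at each point of $\mathbb R+2i$, so Fatou's lemma gives the same tail bound for $D_\infty$. For $|x|\le\Lambda$, (3.7) shows that $R_n-\Pi_nR=\Pi_n(R_n-R)$ tends uniformly to zero. Thus the right-hand side of (5.6) tends to zero, and lemma 5.3 gives (b).

For odd $k$, on the line $y=2$ we have $\|r\xi_n\|^2\le|w_n|/2$ and
$$\|D_n\Psi\|^2=\frac12|\sin\arg w_n|\,\frac{|(\xi_n,r\Psi)|^2}{|w_n|}.\tag{5.12}$$
So (5.11) follows from (5.2) and lemma 5.2.

For even $k$ put
$$\omega=\zeta-a_n,\qquad w=-\omega\,(e_n,re_n),\qquad G=\frac\omega w-\omega,\qquad u=|\mathcal T-a_n|^{1/2}e_n.$$
The function $w$ is a positive multiple of $w_n$. By (5.9), $w\to1$ uniformly for bounded $\omega$ with $y\ge1$. Also
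$$\operatorname{Im}G=y\,\|\Pi_nre_n\|^2/|(e_n,re_n)|^2\ge0.$$
From now on let $y=2$. Then $\|D_n\Psi\|^2=\frac12\operatorname{Im}G\,|(e_n,r\Psi)|^2$.

We check the hypothesis of (5.2). We have $\operatorname{Im}w=-\int2\sigma|\sigma-\omega|^{-2}d\mu_n(\sigma)$. If $\sigma\operatorname{Re}\omega\le0$, then $2|\sigma||\sigma-\omega|^{-2}\le|\omega|^{-1}$. Therefore
$$2\|ru\|^2=\int\frac{2|\sigma|\,d\mu_n(\sigma)}{|\sigma-\omega|^2}\le|\operatorname{Im}w|+\frac2{|\omega|}\le C|w|.$$
The last step uses (5.1) with $x_0=a_n$.

Next, $\big||\omega|^{1/2}-|\sigma|^{1/2}\big|\le|\sigma-\omega|\,|\omega|^{-1/2}$ for real $\sigma$. Hence
$$\big||\omega|^{1/2}(e_n,r\Psi)-(u,r\Psi)\big|\le|\omega|^{-1/2}\|\Psi\|,$$
and consequently
$$\|D_n\Psi\|^2\le\frac{|w|\operatorname{Im}G}{|\omega|}\cdot\frac{|(u,r\Psi)|^2}{|w|}+\frac{\operatorname{Im}G}{|\omega|^2}\|\Psi\|^2.\tag{5.13}$$
The definition of $G$ gives
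$$\frac{|w|\operatorname{Im}G}{|\omega|}\le|\sin\arg w|+\frac{2\max(1-|w|,0)}{|\omega|}.$$
The first summand tends to zero as $n,|x|\to\infty$. The second tends to zero uniformly in $x$, since it is at most $2/|\omega|$ and $w\to1$ for bounded $\omega$. By (5.2), the first term in (5.13) has the property (5.11).

For the second term, comparison with the Poisson integral gives
$$\int_{\mathbb R}\frac{\operatorname{Im}G(x+2i)}{(x-a_n)^2+4}\,dx\le\frac\pi2\operatorname{Im}G(a_n+4i)\to0.$$
This proves (5.11) and theorem 2. ∎

## 6. Construction of approximating sequences

*Proof of theorem 3.* Letting $n\to\infty$ at fixed $x$ in (c) shows that (2.6) is necessary.

In all constructions below, $g_s^{(n)}=g_s$ for $s\le k$, and $\zeta=x+i$ with $x>0$. Let $M^{(j)}$ be the function $M$ built from $(1+T/n)^{-j/2}\chi$, $0\le j\le k+1$. The resolvent identity gives
$$M^{(j+1)}(\zeta)=\alpha M^{(j)}(\zeta)+(1-\alpha)M^{(j)}(-n),\qquad\alpha=\frac n{n+\zeta}.\tag{6.1}$$
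The arguments of $\alpha$ and $1-\alpha$ are at most $1/x$ in absolute value. The sequence (2.7) is admissible and corresponds to $j=k+1$. Denote its vectors and functions by $\chi_n^0$ and $M_n^0$.

*Sufficiency for odd $k$.* For large $n$ we have $M^{(j)}(-n)\le M^{(j)}(-\lambda)<0$. Under (2.6), induction in (6.1) gives, for large $x$,
$$|\arg(-M_n^0(x+i))|\le|\arg(-M(x+i))|+(k+1)/x.\tag{6.2}$$
So (c) holds.

*An auxiliary construction.* The spectrum of $T$ is unbounded. For a large point $a$ of the spectrum, choose a unit vector $f_a$ in the spectral subspace of $[a-1/a,a+1/a]$. For $\beta>0$ put
$$\chi_n=\chi_n^0+(\beta a)^{1/2}T^{k/2}f_a.$$
Fix $n,\beta$ and let $a\to\infty$. Then $\|\chi_n-\chi_n^0\|_{-k-1}^2\to\beta$ and, uniformly in $x$,
$$M_n(\zeta)=M_n^0(\zeta)+\frac{\beta a\zeta}{a-\zeta}(1+o(1)).\tag{6.3}$$
Indeed, $(f_a,(T-\zeta)^{-1}f_a)=(1+O(1/a))/(a-\zeta)$, and the cross terms in $M_n$ are $O(a^{1/2}|\zeta|/|a-\zeta|)$. For fixed $n$, the function $M_n^0$ is bounded on $\mathbb R+i$, since $\chi_n^0\in\mathcal H$.

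*Sufficiency for even $k$.* Put $\sigma_n=|g_k|/n+(\chi,T^{-k}(T+n)^{-1}\chi)$. Then $\sigma_n\to0$ and $|M^{(j)}(-n)|\le n\sigma_n$. Since $|\alpha|\le1$ and $|1-\alpha|\le|\zeta|/n$, formula (6.1) gives
$$M_n^0=\alpha^{k+1}M+O(\sigma_n|\zeta|).$$
Take $\beta=\sigma_n^{1/2}$ and let $a=a_n$ grow sufficiently fast. The resulting sequence is admissible and satisfies (2.5). By (6.3), uniformly in $x>0$,
$$(\zeta^{-1}-a_n^{-1})M_n(\zeta)=\alpha^{k+1}M(\zeta)/\zeta+\sigma_n^{1/2}(1+o(1)).$$
Under (2.6), the arguments of both terms tend to zero as $n,x\to+\infty$. Hence (5.3) holds, and so does (c).

*Sequences that are not norm convergent.* Take $\beta=1/n$ and let $a$ grow sufficiently fast with $n$. For odd $k$, (6.3) gives $\arg M_n(a+i)\to\pi/2$, which violates (c). For even $k$, add to $\chi_n$ a second term $(\beta a)^{1/2}T^{k/2}f_{a'}$ with $a'\ge2a$. The sequence remains admissible, but
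$$\sup_x\|(T-x-i)^{-1}\eta_n\|^2/\|\eta_n\|^2\to1/2.$$
Thus (2.5) fails for every choice of $a_n$. ∎

*Proof of the corollary.* For the $\delta$-potential, with a constant $c_d>0$,
$$M(\zeta)=g_k+c_d\,\zeta\int_\varkappa^\infty\frac{(\sigma-\varkappa)^{d/2-1}\sigma^{-k}}{\sigma-\zeta}\,d\sigma.$$
The numerator is $\sigma^{\nu-1}+O(\sigma^{\nu-2})$, where $\nu=d/2-k\in\{0,1/2\}$. The remainder contributes $O(1)$ on $\mathbb R+i$. As $x\to+\infty$, we obtain
$$M(x+i)=\begin{cases}-c_d\log x+O(1),&d\text{ even},\\ i\pi c_d\sqrt x+O(1),&d\text{ odd}.\end{cases}$$
So (2.6) holds exactly when $d$ is even and $k=d/2$ is odd.

Let $d\equiv2\pmod4$ and take the sequence (2.7). Then $\Pi_n=1$, $\delta_n=0$ and $\varepsilon_n\le Cn^{-1/2}$. By lemma 5.3, it suffices to prove both bounds for $Y_n$. The spectral density of $\eta_n$ is at most $c_d(1+\sigma/n)^{-k-1}$. For $w_n=-F_n$, formula (6.2) and the proof of lemma 5.2 give (5.4) and
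$$|\arg w_n(x+2i)|\le C/\log(2+|x|).$$

*Upper bound.* For large $\Lambda$, let $u$ be the component of $\xi_n$ in the spectral subspace of $\mathcal T$ for $(\Lambda,\infty)$. Then $\|\xi_n-u\|^2\le C\Lambda$ and
$$\|r(x+2i)u\|^2\le C|w_n(x+2i)|/\log\Lambda.$$
For $|x|\ge\Lambda/2$ this follows from the phase bound and $2\|ru\|^2\le\operatorname{Im}F_n$. For $|x|\le\Lambda/2$ it follows from (5.4) and $\|ru\|^2\le C/\Lambda$. By (5.2), (5.4) and (5.12), for $\|\Psi\|=1$,
$$\int_{|x|>\Lambda^4}\|D_n(x+2i)\Psi\|^2dx\le\frac C{\log\Lambda}\Big(\frac1{\log\Lambda}+\int_{\Lambda^4}^\infty\Lambda x^{-3/2}dx\Big)\le\frac C{\log^2\Lambda}.$$
By Fatou's lemma, the same holds for $D_\infty$. Now (3.7) and (5.6) give
$$\sup_{|t|\le\tau}\|Y_n(t)\|^2\le C\big((\log\Lambda)^{-2}+\Lambda^{16}/n\big).$$
It remains to take $\Lambda=n^{1/20}$.

*Lower bound.* Take $x=n^2$. The spectral density of $\eta$ tends to $c_d$, so $\operatorname{Im}F(x+i)\to\pi c_d$. Hence
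$$\|D_\infty(x+i)\|=\frac{\operatorname{Im}F(x+i)}{|F(x+i)|}\sim\frac\pi{2\log n}.$$
On the other hand, $\operatorname{Im}F_n(x+i)\le C(nx^{-2}+(n/x)^{k+1})\le Cn^{-3}$. So (5.4) gives $\|D_n(x+i)\|\le Cn^{-2}$. By (5.5) and (5.8),
$$\int_0^\infty e^{-t}\|Y_n(t)\|\,dt\ge\frac1{C\log n}.$$
By (5.7), $\|Y_n(t)\|$ is subadditive in $t$. The integral is therefore at most $(1+1/\tau)\sup_{|t|\le\tau}\|Y_n(t)\|$. The corollary is proved. ∎
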